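\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Rmk}{Remark}[section]
\def\R{{\mathbf R}}
\def\Z{{\mathbf Z}}
\def\T{{\mathbf T}}
\def\HH{{\mathbf H}}
\def\X{{\mathcal X}}
\def\LL{{\mathcal L}}
\def\V{{\mathcal V}}
\def\M{{\mathcal M}}
\def\PP{{\mathcal P}}
\def\E{{\mathcal E}}
\def\RR{{\mathcal R}}
\def\eps{\epsilon}
\def\d{\partial}
\def\Re{\operatorname{Re}}

\begin{document}
\title[Optimal rate for free path lengths]
{The optimal rate of convergence for free path lengths
in the planar periodic Lorentz gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Phi_r(s)$ be the probability that a particle with uniformly
distributed position and direction travels farther than $s$ without meeting
the disks of diameter $r$ centered on $\Z^2$. Boca and Zaharescu showed that
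$\Phi_r(t/r)$ has an explicit limit $\Lambda(t)$, with an error
$O(r^{1/8-\eps})$. We prove that
$$
\Bigl|\Phi_r\Bigl(\frac tr\Bigr)-\Lambda(t)\Bigr|\le\frac{Cr}{1+t}
\qquad\text{for all }t>0,\ 0<r<\tfrac12 .
$$
This rate is optimal: the error is $o(r)$ if and only if $t\le1$. For each
$t>1$ there is a nonzero second term of order $r$, which oscillates in
$\ln r$ with frequencies given by the Maass cusp forms of the modular group.
We also treat nonuniform directions and the flight between two collisions.
\end{abstract}
\maketitle

\section{Statement of the problem and main results}

\subsection{The periodic Lorentz gas}

For $0<r<\frac12$, let $Z_r$ be the complement in $\R^2$ of the closed disks
of diameter $r$ centered on $\Z^2$, and let $Y_r=Z_r/\Z^2$. A particle at $x$
with velocity $v_\theta=(\cos\theta,\sin\theta)$ has free path length
$$
\tau_r(x,\theta)=\inf\{s>0\,|\,x+sv_\theta\in\d Z_r\}.
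$$
Given a probability density $m$ with respect to $d\theta/2\pi$, set
$$
\Phi^m_r(s)=\frac1{|Y_r|}\int_0^{2\pi}
\bigl|\{x\in Y_r\,|\,\tau_r(x,\theta)>s\}\bigr|\,m(\theta)\frac{d\theta}{2\pi},
$$
and write $\Phi_r$ when $m=1$. The Boltzmann--Grad scaling is $s=t/r$.

\subsection{The limiting distribution}

Bourgain, Golse and Wennberg \cite{BGW} proved that $\Phi_r(t/r)$ is of order
$1/t$ for large $t$. Caglioti and Golse \cite{CG} identified the constant:
after averaging with respect to $dr/r$, the upper and lower limits of
$\Phi^m_r(t/r)$ are both $2/(\pi^2t)+O(t^{-2})$. Boca and Zaharescu \cite{BZ}
removed the average and proved that
\begin{equation}\label{BZ}
\Phi_r(t/r)=\Lambda(t)+O(r^{1/8-\eps}),
\end{equation}
confirming a computation of Dahlqvist \cite{Da}. The function $\Lambda$ is
explicit and of class $C^2$. It equals $1-t+3t^2/\pi^2$ for $t\le1$, and
$$
\Lambda(t)=\frac{24}{\pi^2}\sum_{n\ge1}\frac{2^n-1}{n^2(n+1)^2(n+2)t^n}
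\qquad(t\ge2).
$$
In particular
\begin{equation}\label{Lam}
|\Lambda^{(k)}(t)|\ll(1+t)^{-k-1},\qquad k=0,1,2 .
\end{equation}

Bykovskii and Ustinov \cite{BU} obtained a remainder $O(r^{1/2-\eps})$ in the
related problem of a particle leaving an obstacle. Marklof and
Str\"ombergsson \cite{MS} proved convergence in every dimension, and Li
\cite{Li} gave a power saving with an unspecified exponent. The opposite
regime, $t\to\infty$ with $r$ fixed, is studied in \cite{De,NSV}.

\subsection{Main results}

Our first theorem holds in all these planar regimes at once. We denote by
$H^\alpha$ the $L^2$ Sobolev space of the circle.

\begin{Thm}\label{RATE}
Let $\alpha>\frac12$. For every density $m\in H^\alpha$, every
$r\in(0,\frac12)$ and every $t>0$,
\begin{equation}\label{rate}
\Bigl|\Phi^m_r\Bigl(\frac tr\Bigr)-\Lambda(t)\Bigr|
\le C_\alpha\|m\|_{H^\alpha}\frac r{1+t}.
\end{equation}
If instead $0<\alpha\le\frac12$, the left side is at most
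$C_{\alpha,\eps}\|m\|_{H^\alpha}r^{2\alpha-\eps}$ for each $\eps>0$.
\end{Thm}

Since $\Lambda(t)\asymp1/(1+t)$, the \emph{relative} error in \eqref{rate} is
$O(r)$ uniformly in $t$. In particular
$$
t\,\Phi^m_r(t/r)=\frac2{\pi^2}+O\Bigl(r+\frac1t\Bigr),
$$
with no average in $r$ and no restriction on how $r\to0$ and $t\to\infty$.
The threshold $\frac12$ and the exponent $2\alpha$ are sharp
(Remark \ref{ROUGH}). The next theorem shows that the rate $r$ is sharp too.

\begin{Thm}\label{SHARP}
Fix $t>0$, and let $\frac14+\nu_j^2$ be the eigenvalues of the even Maass cusp
forms for $PSL_2(\Z)$.
\begin{itemize}
\item[(a)] If $t>1$, there are constants $c_j(t)$ with $\sum|c_j(t)|<\infty$
such that
$$
\Phi_r(t/r)=\Lambda(t)+r\Re\sum_jc_j(t)r^{2i\nu_j}+o(r)\qquad(r\to0),
$$
and the real part of the series is not identically zero. Hence
$$
\liminf_{r\to0}\frac{\Phi_r(t/r)-\Lambda(t)}r<0<
\limsup_{r\to0}\frac{\Phi_r(t/r)-\Lambda(t)}r .
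$$
\item[(b)] If $t\le1$, then $\Phi_r(t/r)=\Lambda(t)+o(r)$. Under the Riemann
hypothesis the error is $O(r^{3/2-\eps})$.
\end{itemize}
\end{Thm}

Finally, let $G_r(t)$ be the probability that $r\tau_r>t$ for a particle
leaving an obstacle, with the law $v_\theta\cdot n_x\,dx\,d\theta$, normalized,
that is invariant under the collision map. The exponent obtained for $G_r$ in
\cite{BZ} is again $\frac18-\eps$.

\begin{Thm}\label{COLL}
For all $r\in(0,\frac12)$, $t>0$ and $\eps>0$,
$$
|G_r(t)+\Lambda'(t)|\le C_\eps\,r^{2/3-\eps}(1+t)^{-2}.
$$
\end{Thm}

Let us describe the proofs and their sources. As in \cite{MS}, $\Phi^m_r$ is
the average of a function $F_t$ over a large circle in the space of lattices.
For smooth functions, such averages can be estimated by the differential
equation method of Ratner \cite{Ra} and Burger \cite{Bu}; see \cite{St} for
horocycles and \cite{CR} for circles on compact surfaces. However, the
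expansion in \cite{CR} requires more than $11/2$ derivatives, and $F_t$ has
kinks. We show that $F_t$ has almost $3/2$ derivatives in $L^2$, with the
correct dependence on $t$, and that any number of derivatives greater than $1$
gives the full rate.

For Theorem \ref{SHARP} we write the error as a sum over roots of
$x^2+1\equiv0\pmod n$ and expand it spectrally, as in \cite{By,DFI}. The sum
has kinks as a function of $r$, and we show that the terms other than the
cuspidal series are too smooth to produce them. Boca and Zaharescu suggested
in \cite{BZ} that cancellation in sums of Kloosterman sums might improve
\eqref{BZ}. The Riemann hypothesis enters in the same way as for closed
horocycles \cite{Sa}.

Throughout, $\eps>0$ is arbitrarily small and may change from line to line.
Implied constants may depend on $\eps$ and on Sobolev exponents. Sums over
$M$, $N$, $T$ run over $1,2,4,\dots$. The spectral facts that we use are
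stated in the Appendix.

\section{A partition of the torus}\label{PART}

Let $\Gamma=PSL_2(\Z)$. We identify $\X=\Gamma\backslash PSL_2(\R)$ with the
set of unimodular lattices $\Z^2g$ of row vectors, and denote by $\mu$ its
invariant probability measure. Put
$$
D=\begin{pmatrix}-\frac12&0\\0&\frac12\end{pmatrix},\qquad
U=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
V=\begin{pmatrix}0&0\\1&0\end{pmatrix},
$$
and $a_s=e^{sD}$, $k_\theta=e^{\theta(V-U)}$, so that $v_\theta k_\theta=(1,0)$.

For $L\in\X$, let $F(L;A,B)$ be the area of the part of $\R^2/L$ that is not
covered by the rectangle $[0,A]\times[0,B]$. This is a continuous function.
We set
$$
F_t(L)=F(L;\sqrt t,\sqrt t).
$$

To compute $F$, attach to each $p\in L$ the slit $p+\{0\}\times[0,B]$ and
follow horizontal rays to the right. The next statement is the three-strip
partition of \cite{BK}, used in \cite{CG,BZ}, in the coordinates of \cite{AC}.

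\begin{Prop}\label{STRIPS}
Let $B>0$, and suppose that $L$ has no nonzero vector on the axes. Then $L$
has a unique basis $(l_1,a)$, $(l_2,-b)$ with $l_1,l_2>0$ and
$0<a,b<B\le a+b$. The slit at the origin splits into intervals of lengths
$$
w_1=B-a,\qquad w_2=B-b,\qquad w_3=a+b-B,
$$
whose rays first meet a slit at distances $l_1$, $l_2$ and $l_3=l_1+l_2$
respectively. The three strips swept by these rays partition $\R^2/L$.

Write $l_1=\varsigma a$ and $l_2=1/a-\varsigma b$, with $0<\varsigma<1/(ab)$.
Then $d\mu=\frac6{\pi^2}\,da\,db\,d\varsigma$, and the flow
$L\mapsto Le^{\delta V}$ is translation in $\varsigma$.
\end{Prop}

Thus $\sum w_i=B$, $\sum w_il_i=1$, and
\begin{equation}\label{F}
F(L;A,B)=\sum_iw_i(l_i-A)_+=1-AB+\sum_iw_i(A-l_i)_+ .
\end{equation}
So $F$ is convex and nonincreasing in $A$, and
\begin{equation}\label{P}
P:=-\d_AF=\sum_iw_i{\mathbf 1}_{l_i>A}\le\min(B,1/A).
\end{equation}
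Exchanging the coordinates gives the corresponding statements for $B$.

Define
\begin{equation}\label{g}
g_{r,t}(\theta)=F(\Z^2k_\theta;t/r,r)=F_t(\Z^2k_\theta a_s),\qquad e^s=t/r^2,
\end{equation}
and write $\langle m,g\rangle=\int mg\,d\theta/2\pi$.

\begin{Lem}\label{RED}
For each density $m$,
$$
|\Phi_r^m(t/r)-\langle m,g_{r,t}\rangle|
\ll r^2\bigl((1+t)^{-1}+\langle m,g_{r,t}\rangle\bigr).
$$
\end{Lem}

\begin{proof}
The set $\{x\in Y_r\,|\,\tau_r(x,\theta)>t/r\}$ is the part of the torus not
covered by the region that a disk sweeps along a segment of length $t/r$. This
region contains a $(t/r)\times r$ rectangle and lies in a $(t/r+r)\times r$
rectangle. By \eqref{P}, the two uncovered areas differ by at most
$r^2\min(1,1/t)$. Finally $|Y_r|=1-\pi r^2/4$.
\end{proof}

Large circles equidistribute in $\X$ \cite{EM,MS}. Together with Lemma
\ref{RED} and \eqref{BZ}, this identifies the mean of $F$:
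\begin{equation}\label{mean}
\int_\X F(L;A,B)\,d\mu(L)=\Lambda(AB).
\end{equation}

\begin{Lem}\label{DIFF}
Let $t>0$, $|\delta|\le1$ and $Z\in\{D,U,V\}$. The function $f=F_t$ satisfies
\begin{align}
\|f(\cdot\,e^{\delta Z})-f\|_{L^\infty}&\ll|\delta|,\label{d1}\\
\|f(\cdot\,e^{\delta Z})+f(\cdot\,e^{-\delta Z})-2f\|_{L^1}
&\ll\min(t,1/t)\,\delta^2,\label{d2}
\end{align}
with absolute constants.
\end{Lem}

\begin{proof}
Put $S=\sqrt t$, and first take $Z=V$. Almost every orbit is a succession of
segments $0<\varsigma<1/(ab)$. On each segment the $w_i$ are constant and the
$l_i$ are affine, with slopes at most $S$ in absolute value. By \eqref{F},
$F_t$ is convex on the segment and
$$
|VF_t|\le\sum_iw_iS{\mathbf 1}_{l_i>S}\le1 .
$$
This gives \eqref{d1}, by continuity of $F_t$.

It also shows that the function equal to $VF_t$ on one segment and to $0$ off
it has total variation at most $4$. Moreover $l_i\le\max(1/a,1/b)$, so $F_t$
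vanishes on the segment unless $\min(a,b)<1/S$. The part of the triangle
$\{a,b<S\le a+b\}$ where this holds has area at most $\min(S^2,S^{-2})$. Hence
$V^2F_t$ is a measure of mass $\ll\min(t,1/t)$, which gives \eqref{d2}. The
case $Z=U$ follows, because $F_t$ is invariant under $k_{\pi/2}$.

For $Z=D$ we have $F_t(La_\delta)=F(L;Se^\eta,Se^{-\eta})$ with
$\eta=\delta/2$. So \eqref{d1} follows from \eqref{P} and its analogue for
$B$. The second difference in \eqref{d2} is the sum of a second difference in
$\ln A$, one in $\ln B$, and two mixed differences.

Omitting $L$ and $B$ from the notation, the first of these equals
$$
\bigl[F(Se^\eta)+F(Se^{-\eta})-2F(S\cosh\eta)\bigr]
+2\bigl[F(S\cosh\eta)-F(S)\bigr].
$$
Each bracket has constant sign on $\X$. Its $L^1$ norm is therefore given by
\eqref{mean}, and is $\ll\min(t,1/t)\delta^2$ by \eqref{Lam}. The difference
in $\ln B$ is handled in the same way.

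For the mixed differences, let $\alpha_\pm$ be the least positive value of
$\pm p_2$ among the $p\in L$ with $0<p_1\le A$. The quantity $P$ is the length
of the set of points of the slit whose rays travel farther than $A$. Hence
$$
P=\bigl(\min(\alpha_+,B)+\min(\alpha_-,B)-B\bigr)_+ .
$$
It follows that $|\d_A\d_BF|\le1$, which suffices for $t\le2$. If $AB>1$,
Minkowski's theorem gives $\min(\alpha_+,\alpha_-)<B$, and so
$\d_A\d_BF\ge0$. For $t>2$ each mixed difference thus has constant sign, and
\eqref{mean} and \eqref{Lam} apply again.
\end{proof}

\section{An equidistribution theorem}\label{EQUI}

Let $\LL=-D^2-\frac12(U^2+V^2)$ and
$\|f\|_\beta=\|(1+\LL)^{\beta/2}f\|_{L^2(\X)}$. The $L^2$ norm is written
$\|f\|$. On the circle, $\Pi_M$ is the orthogonal projection onto the
functions $e^{2il\theta}$ with $|l|\le M$.

\begin{Prop}\label{CIRCLE}
Let $\beta>1$, and let $f$ be a bounded Lipschitz function on $\X$ with mean
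zero. For $s\ge\frac12$ and $M\ge1$,
$$
\bigl\|\Pi_M[\theta\mapsto f(\Z^2k_\theta a_s)]\bigr\|_{L^2}
\ll M^{1/2+\eps}e^{-s/2}\|f\|_\beta .
$$
\end{Prop}

\begin{proof}
Let $\psi_f(s)$ be the vector of Fourier coefficients, with indices
$|l|\le M$, of $(\sinh s)^{1/2}f(\Z^2k_\theta a_s)$. Let $|\psi_f(s)|$ be its
Euclidean norm.

Split the mean-zero functions of weight $n$ according to the spectrum of the
Casimir operator $\Omega$, as in (A1). This gives three kinds of subspace:
\begin{itemize}
\item[(i)] $\Omega=\frac14+\nu^2$ with $T\le\nu<2T$;
\item[(ii)] $\Omega=\frac14-\nu^2$ with $T\le\nu<2T$;
\item[(iii)] $\Omega=\frac14+\nu^2$ with $0\le\nu<1$, for which we put $T=1$.
\end{itemize}
On each of them $1+\LL\asymp T^2+n^2$. We claim that on each of them
\begin{equation}\label{claim}
|\psi_f(s)|\ll\bigl(M(T+|n|)\bigr)^{1/2+\eps}\|f\|\qquad(s\ge\tfrac12).
\end{equation}
The sum $\sum_{n,T}(T+|n|)^{1+2\eps-2\beta}$ converges for small $\eps$, so
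the proposition follows from \eqref{claim} by Cauchy--Schwarz. To justify the
summation, apply it to $e^{-\delta\LL}f$. Its decomposition converges locally
uniformly by elliptic regularity, and it tends to $f$ uniformly as
$\delta\to0$.

By (A2),
\begin{equation}\label{ode}
\psi_f''+\psi_{(\Omega-1/4)f}=\V\psi_f ,
\end{equation}
where $\V$ is the diagonal matrix with entries
$$
\V_l(s)=\frac{l^2-2ln\cosh s+n^2-\frac14}{\sinh^2s}.
$$
Define $s_0$ by $e^{s_0}=C_0M(1+|n|/T)$, and put
$T_s=T\max(1,e^{s_0-s})$. For $s\ge\frac12$ we have
$$
|\V(s)|\ll(M^2+n^2)e^{-2s}+M|n|e^{-s}\ll T_s^2 .
$$
If $C_0$ is a large enough absolute constant, then for $s\ge s_0$
\begin{equation}\label{pot}
|\V(s)|\le\tfrac12T^2e^{s_0-s},\qquad|\V(s)-\V_0(s)|\ll Te^{s_0-s}.
\end{equation}
Here the entry $\V_0$ is regarded as a scalar. Note that
$Te^{s_0}=C_0M(T+|n|)$.

\smallskip
\emph{The range $s\le s_0$.}
The function $|f|$ descends to $\Gamma\backslash\HH$. The orbit $\Gamma i$ is
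separated, so every ball of radius $s+1$ in $\HH$ contains $O(e^s)$ of its
points. Integration in polar coordinates about $i$ gives
\begin{equation}\label{annulus}
\int_s^{s+1}|\psi_f|^2\ll\int_{B(i,s+1)}|f|^2
\ll e^s\int_{\mathcal F\cap\{y\le e^{s+1}\}}|f|^2\ll e^s\|f\|^2,
\end{equation}
where $\mathcal F$ is the standard fundamental domain. By \eqref{ode}, also
$\int_s^{s+1}|\psi_f''|^2\ll T_s^4e^s\|f\|^2$. The Sobolev inequality on
$[s,s+1/T_s]$ now yields, for every $s\ge\frac12$,
\begin{equation}\label{init}
|\psi_f(s)|+T_s^{-1}|\psi_f'(s)|\ll(T_se^s)^{1/2}\|f\|.
\end{equation}
For $s\le s_0$ we have $T_se^s=Te^{s_0}$, so \eqref{claim} holds in this range.

For $s\ge s_0$, let $\M(s)$ be the supremum of $|\psi_f(s)|$ over the unit ball
of the subspace under consideration. It is locally bounded by \eqref{init}.
Functions of $\nu$ will act on the subspace by the spectral theorem.

\smallskip
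\emph{Case (i).}
Fix $s\ge s_0$. Let $y(\sigma,\nu)$ solve
$$
\d_\sigma^2y+(\nu^2-\V_0(\sigma))y=0,\qquad y(s,\nu)=0,\quad
\d_\sigma y(s,\nu)=-1 .
$$
The energy $(\d_\sigma y)^2+(\nu^2-\V_0)y^2$ has logarithmic derivative at most
$2|\V_0'|/T^2$ in absolute value. Since $\V_0$ is monotone, \eqref{pot} shows
that this bound has integral at most $1$ over $[s_0,\infty)$. Hence
$|y|\ll1/T$ and $|\d_\sigma y|\ll1$ on $[s_0,s]$.

Put $f_\sigma=y(\sigma,\nu)f$ and $\dot f_\sigma=\d_\sigma y(\sigma,\nu)f$. By
\eqref{ode},
$$
\frac d{d\sigma}\bigl[\psi'_{f_\sigma}(\sigma)-\psi_{\dot f_\sigma}(\sigma)\bigr]
=(\V-\V_0)(\sigma)\,\psi_{f_\sigma}(\sigma).
$$
At $\sigma=s$ the bracket equals $\psi_f(s)$. We integrate from $s_0$ and use
\eqref{pot} and \eqref{init}:
$$
\M(s)\ll(Te^{s_0})^{1/2}+\int_{s_0}^se^{s_0-\sigma}\M(\sigma)\,d\sigma .
$$
Gronwall's lemma gives \eqref{claim}.

\smallskip
\emph{Case (ii).}
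The subspace is finite dimensional and $\nu\ge\frac{11}2$. For an
eigenfunction, each coordinate of $\psi_f$ solves $\psi''=(\nu^2+\V_l)\psi$,
whose solutions behave like $e^{\pm\nu s}$ at infinity. Growth is excluded by
\eqref{init}, so $\M$ is bounded.

Let $\mathcal G_\nu(s,\sigma)$ be the Dirichlet Green function of
$-\d^2+\nu^2$ on $[s_0,\infty)$. It satisfies
$0\le\mathcal G_\nu\le e^{-T|s-\sigma|}/(2T)$, and
$$
\psi_f(s)=\psi_{e^{-\nu(s-s_0)}f}(s_0)
-\int_{s_0}^\infty\V(\sigma)\psi_{\mathcal G_\nu(s,\sigma)f}(\sigma)\,d\sigma .
$$
By \eqref{pot} and \eqref{init},
$\sup\M\le C(Te^{s_0})^{1/2}+\frac12\sup\M$. This proves \eqref{claim}.

\smallskip
\emph{Case (iii).}
Here $f=\int_0^1\hat f(\nu)E_{n,\nu}\,d\nu$ with
$\|\hat f\|_{L^2}\asymp\|f\|$, where $E_{n,\nu}$ is the Eisenstein series. It
suffices to show that $\psi=\psi_{E_{n,\nu}}$ satisfies
$|\psi(s)|\ll e^{s_0/2}s_0^{3/2}$ uniformly in $\nu$.

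Use \eqref{MSbound} from the Appendix in the last step of \eqref{annulus}.
Since $\ln(2+|n|)\ll s_0$, the proof of \eqref{init} gives
$$
|\psi(s)|+|\psi'(s_0)|\ll\nu e^{s_0/2}s_0^{3/2}\qquad(s\le s_0).
$$
For $s\ge s_0$ put $\varrho(s)=\min(1+s-s_0,1/\nu)$. Duhamel's formula for
$\psi''+\nu^2\psi=\V\psi$ gives
$$
\frac{|\psi(s)|}{\varrho(s)}\le|\psi(s_0)|+|\psi'(s_0)|
+\int_{s_0}^s|\V||\psi|\,d\sigma .
$$
By \eqref{pot}, $\int_{s_0}^\infty|\V|\varrho\ll1$. Gronwall's lemma gives
$|\psi(s)|\ll\varrho(s)\nu e^{s_0/2}s_0^{3/2}$, and $\varrho\nu\le1$.
\end{proof}

\section{Proof of Theorem \ref{RATE}}

\subsection{Step 1: Sobolev regularity}

\begin{Lem}\label{SOB}
Suppose that $f$ satisfies \eqref{d1} and \eqref{d2} for $Z=D,U,V$, and that
$\|f\|_{L^\infty}\ll\eta\le1$. Then, for $1<\beta<\frac32$,
$$
\Bigl\|f-\int f\,d\mu\Bigr\|_\beta\ll\min(t,1/t)^{1/2}\eta^{3/2-\beta}.
$$
\end{Lem}

\begin{proof}
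By \eqref{d1}, $f$ is Lipschitz. Let $h=(1-e^{-\delta^2\LL})f$, with
$0<\delta\le2$. The heat kernel at time $\delta^2$ is a probability density
with first moment $O(\delta)$, so $\|h\|_{L^\infty}\ll\min(\eta,\delta)$.

Writing $\langle Zf,Zh\rangle$ as a limit of second differences of $f$ tested
against $h$, we obtain from \eqref{d2}
$$
\langle\LL^{1/2}f,\LL^{1/2}h\rangle\ll\min(t,1/t)\min(\eta,\delta).
$$
The left side controls the squared norm of the part of $\LL^{1/2}f$ with
spectrum in $[\delta^{-2},\infty)$. Also $\LL\ge\frac14$ on functions of mean
zero. Taking $\delta=2/T$ and summing, we conclude by
$\sum_TT^{2\beta-2}\min(\eta,1/T)\ll\eta^{3-2\beta}$.
\end{proof}

\subsection{Step 2: end of the proof}

Lemmas \ref{DIFF} and \ref{SOB} give
$$
\|F_t-\Lambda(t)\|_{5/4}\ll\min(t,1/t)^{1/2}.
$$
If $t\ge2r^2$, we may apply Proposition \ref{CIRCLE} to \eqref{g}, with
$e^{-s/2}=r/\sqrt t$. This gives
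\begin{equation}\label{PiM}
\|\Pi_M(g_{r,t}-\Lambda(t))\|_{L^2}\ll M^{1/2+\eps}\frac r{1+t}.
\end{equation}
If $t<2r^2$, the same bound holds because $g_{r,t}$ and $\Lambda(t)$ both lie
in $[1-t,1]$. In all cases the left side is also at most $1$.

The function $g_{r,t}$ is $\pi$-periodic. Decomposing the Fourier series of
$m$ into dyadic blocks, we obtain
$$
|\langle m,g_{r,t}\rangle-\Lambda(t)|\ll\|m\|_{H^\alpha}
\sum_MM^{-\alpha}\min\Bigl(1,M^{1/2+\eps}\frac r{1+t}\Bigr).
$$
The sum is $\ll r/(1+t)$ if $\alpha>\frac12$, and $\ll r^{2\alpha-\eps}$
otherwise. Lemma \ref{RED} and \eqref{Lam} finish the proof. \qed

\begin{Rmk}\label{ROUGH}\rm
For $0\le\alpha<\frac12$, the exponent $2\alpha$ cannot be increased. Fix $t$
and let $h=g_{r,t}-\langle1,g_{r,t}\rangle$. Then $|h|\le1$, and \eqref{d1}
shows that $h$ has Lipschitz constant $O(r^{-2})$. The densities
$m=1+r^{2\alpha}h$ are therefore bounded in $H^\alpha$, and
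$$
\Phi_r^m(t/r)-\Lambda(t)=r^{2\alpha}\langle h,h\rangle+O(r).
$$
By equidistribution, $\langle h,h\rangle$ tends to the variance of $F_t$. This
is positive, since $F_t\to1$ in the cusp while $\Lambda(t)<1$. The case
$\alpha=0$ shows that no rate holds uniformly for bounded densities.
\end{Rmk}

\section{Proof of Theorem \ref{SHARP}}

In this section $t$ is fixed, and constants may depend on it. We write
$\T=\R/\Z$.

\subsection{Step 1: a sum over primitive vectors}

For primitive $p\in\Z^2$, choose $p^*\in\Z^2$ with $\det(p,p^*)=1$ and put
$$
x_p=\frac{p\cdot p^*}{|p|^2}\in\T .
$$
Since $(p\cdot p^*)^2+1=|p|^2|p^*|^2$, the numerator is a root of $x^2+1$
modulo $|p|^2$. In particular
\begin{equation}\label{away}
\mathrm d(x_p)\ge\frac1{2|p|^2}\quad\text{if }|p|>2,\qquad
\text{where }\mathrm d(x)=\operatorname{dist}(x,\tfrac12\Z).
\end{equation}
The points $-x_p+i|p|^{-2}$ form the orbit $\Gamma i$ modulo integer
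translations. As this orbit is separated,
\begin{equation}\label{spacing}
\#\{p\,:\,|p|^2\asymp Q,\ x_p\in J\}\ll1
\quad\text{for each arc $J$ of length }1/Q .
\end{equation}

For $\ell>0$ and $0<x<1$, define
$$
w(\ell,y,x)=\min\bigl(1-|y|,\ (2x-1)y+2/\ell-1\bigr)_+
$$
and $W(\ell,x)=\int_{-1}^1w(\ell,y,x)\,dy$. If $\ell\le1$, then
$w=(1-|y|)_+$ and $W=1$. Also $W(\ell,1-x)=W(\ell,x)$. So $W$ is a Lipschitz
function on $(0,\infty)\times\T$, even in $x$.

\begin{Lem}\label{SUM}
With the sum over primitive $p\in\Z^2$,
$$
\Phi_r(t/r)=1-t+\frac r{2\pi}\sum_p\frac{(t-r|p|)_+}{|p|}W(r|p|,x_p)+O(r^2).
$$
\end{Lem}

\begin{proof}
Take $B=1$ in Proposition \ref{STRIPS}, and let $q=(\ell,y)$ be a primitive
vector of $L$ with $\ell>0$. There is a unique $\xi\in(0,1)$ such that
$q^+=\xi q+(0,1/\ell)\in L$. Put $q^-=q-q^+$.

For almost every $h\in(0,1)$, the ray from $(0,h)$ first meets the slit at $q$
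exactly when $h-1<y<h$ and the box $(0,\ell)\times(h-1,h)$ misses $L$. Suppose
the box contains a lattice point above $[0,q]$. Dividing the triangle that it
forms with $0$ and $q$ into unimodular triangles shows that the box contains
$q^+$. The same holds below $[0,q]$, with $q^-$. So the box is empty exactly
when $q_2^-+1\le h\le q_2^+$.

These conditions confine $h$ to two intervals centered at $(1+y)/2$, of
lengths $1-|y|$ and $(2\xi-1)y+2/\ell-1$. Thus \eqref{F} becomes
$$
F(L;t,1)=1-t+\sum_q(t-\ell)_+\,w(\ell,y,\xi).
$$

Apply this to $L=\Z^2k_\theta\operatorname{diag}(r,1/r)$, for which
$F(L;t,1)=g_{r,t}(\theta)$. If $p\in\Z^2$ makes an angle $\vartheta$ with
$v_\theta$, its image in $L$ has
$$
\ell=r|p|\cos\vartheta,\qquad y=\frac{|p|\sin\vartheta}r,\qquad
\xi=x_p-\frac{\tan\vartheta}{|p|^2}\pmod1 .
$$
Only $|\sin\vartheta|<r/|p|$ and $|p|\ll1/r$ contribute. In this range
$$
d\vartheta=\frac r{|p|}\bigl(1+O(r^2|p|^{-2})\bigr)dy,\qquad
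\ell=r|p|+O(r^2|p|^{-2}).
$$
If $|p|\le1/r$, then $w$ does not depend on $\xi$. Otherwise
$\xi-x_p=O(r^2|p|^{-2})$, and by \eqref{away} $\xi$ does not cross an integer
when $r$ is small. So integration in $\theta$ gives the stated term with an
error $O(r^3|p|^{-3})$. Sum over $p$ and use Lemma \ref{RED}.
\end{proof}

Put $\lambda=1/\ell$. For $0<x<\frac12$, differentiation under the integral
sign gives
\begin{equation}\label{hat}
\d_\lambda W=\frac2{1-x}
\min\Bigl(\frac{\lambda-x}{1-2x},\ \frac{1-\lambda}x\Bigr)_+ .
\end{equation}
This function is bounded, and its even extension is continuous except at
$(\lambda,x)=(1,0)$ and $(\frac12,\frac12)$. Its gradient is $O(1/(1-2x))$ for
$x<\lambda<1-x$, is $O(1/x)$ for $1-x<\lambda<1$, and is zero elsewhere.
Consequently, on bounded ranges of $\ell$,
\begin{equation}\label{Wreg}
\nabla\d_\ell W\in L^q\ \text{ for all }q<2,\qquad
\|\d_\ell^2W(\cdot,x)\|_{L^2}\ll\mathrm d(x)^{-1/2}.
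\end{equation}

Write $W=\overline W+W^\circ$, where $\overline W(\ell)=\int_\T W\,dx$. Then
\begin{equation}\label{nonconst}
W^\circ(t,\cdot)\not\equiv0\qquad\text{for each }t>1 .
\end{equation}
Indeed, if $t\ge2$ then $W(t,0)=t^{-2}$ and $W(t,\frac12)=0$. If $1<t<2$, then
$W(t,x)=1-(1-1/t)^2/(x(1-x))$ for $1-1/t<x<\frac12$.

\subsection{Step 2: the mean value, and part (b)}

Let $\chi_4$ be the nontrivial character modulo $4$. By Mellin inversion,
$$
\mathcal N(R):=\sum_p\frac{(R-|p|)_+}{|p|}
=\frac1{2\pi i}\int_{(3)}
\frac{4\zeta(z/2)L(z/2,\chi_4)}{\zeta(z)\,z(z-1)}R^z\,dz .
$$
The pole at $z=2$ contributes $6R^2/\pi$, and the integrand is regular at
$z=1$. Away from $z=2$, the convexity bound shows that the numerator is
$O(|z|^{3/4+\eps})$ for $\Re z\ge\frac12$. We move the contour to $\Re z=1$,
where $1/\zeta(z)\ll|z|^\eps$. The Riemann--Lebesgue lemma gives
\begin{equation}\label{N}
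\mathcal N(R)=6R^2/\pi+o(R).
\end{equation}
Under the Riemann hypothesis we may move to $\Re z=\frac12+\eps$, and the
error becomes $O(R^{1/2+\eps})$.

For $t\le1$, Lemma \ref{SUM} reads
$\Phi_r(t/r)=1-t+\frac{r^2}{2\pi}\mathcal N(t/r)+O(r^2)$. This proves (b).

From now on $t>1$. By \eqref{Wreg}, the second derivative of
$(t-\ell)_+\overline W(\ell)$ is a finite measure on $[1,t]$. So this function
is a superposition of functions $(t'-\ell)_+$ with $1\le t'\le t$. By
\eqref{N}, its contribution to Lemma \ref{SUM} is a constant plus $o(r)$.

For the rest of the sum, put
$$
\phi(x,\sigma)=(t-e^{-\sigma/2})_+\,W^\circ(e^{-\sigma/2},x).
$$
This function is Lipschitz and supported in $-2\ln t\le\sigma\le0$. With
$$
\PP\phi(s)=\sum_{\pm p}|p|^{-1}\phi(x_p,s-2\ln|p|),
$$
where $p$ and $-p$ are counted once, we obtain for some constant $\Lambda_0$
\begin{equation}\label{reduce}
\Phi_r(t/r)=\Lambda_0+\frac r\pi\,\PP\phi(-2\ln r)+o(r).
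\end{equation}

\subsection{Step 3: the spectral expansion}

For $0<\delta\le1$, let $\Delta_\delta$ be the centered second difference with
step $\delta$, in $\sigma$ or in $s$. It commutes with $\PP$. We treat two
functions $\varphi$ at once, each with a weight $\gamma(T)$:
$$
\varphi=\phi,\quad\gamma(T)=1;\qquad\quad
\varphi=\Delta_\delta\phi,\quad\gamma(T)=\min(1,\delta T)^2 .
$$
Write $\varphi=2\sum_{h\ge1}\varphi_h(\sigma)\cos2\pi hx$ and
$\hat\varphi_h(\omega)=\int\varphi_h(\sigma)e^{i\omega\sigma}d\sigma$. Let
$\varphi^N$ be the part of $\varphi$ with $N\le h<2N$. Define $b(T,N)$ by
$$
b(T,N)^2=\sum_{N\le h<2N}\int_{T\le1+|\omega|<2T}
\bigl(|\hat\varphi_h(\omega)|^2+|\hat\varphi_h'(\omega)|^2
+|\hat\varphi_h(\omega-\tfrac{3i}2)|^2\bigr)d\omega .
$$

\begin{Lem}\label{FOUR}
One has $b(T,N)\ll\gamma(T)(TN)^\eps\,T^{-1}N^{-1/2}(T+N)^{-1/2}$.
\end{Lem}

\begin{proof}
The operator $\Delta_\delta$ multiplies $\hat\phi_h$ by
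$2\cos\delta\omega-2$. This multiplier, its derivative, and its value at
$\omega-\frac{3i}2$ are all $O(\min(1,\delta T)^2)$. So it suffices to treat
$\varphi=\phi$.

Let $\kappa(\sigma)$ be $(t-e^{-\sigma/2})_+$ times a smooth cutoff that
equals $1$ for $\sigma\le0$ and $0$ for $\sigma\ge1$. Then
$$
\phi=\kappa(\sigma)W^\circ(t,x)
+\kappa(\sigma)\bigl(W^\circ(e^{-\sigma/2},x)-W^\circ(t,x)\bigr).
$$
The first term contributes $O(T^{-3/2}N^{-1})$, because
$\hat\kappa(\omega)\ll(1+|\omega|)^{-2}$ and $W^\circ(t,\cdot)$ is Lipschitz.

The second term is Lipschitz. By \eqref{Wreg}, its $\sigma$-derivative has
gradient in $L^q$ for all $q<2$, and hence lies in $H^{1-\eps}(\T\times\R)$.
This term therefore contributes $O(T^{-1}(T+N)^{-1+\eps})$. Both arguments
remain valid after multiplication by $\sigma$ or by $e^{3\sigma/2}$.
\end{proof}

We use the notation $u$, $\nu$, $\rho_u$, $d\varpi$ of (A4). The number
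$\PP\varphi^N(s)$ is the value at $z=i$ of the Poincar\'e series obtained by
summing $y^{1/2}\varphi^N(x,s+\ln y)$ over $\Gamma_\infty\backslash\Gamma$.
This series is continuous and compactly supported on $\Gamma\backslash\HH$. It
is orthogonal to constants and to odd forms. By unfolding, its inner product
with $u$ is
$$
2\sum_{N\le h<2N}\rho_u(h)\int\varphi_h(\sigma)
K_{i\nu}(2\pi he^{\sigma-s})\,d\sigma .
$$
Moving the Mellin--Barnes integral for $K_{i\nu}$ to the left, past its first
two poles, gives
$$
K_{i\nu}(2y)=\Re\bigl(\Gamma(-i\nu)y^{i\nu}\bigr)
+\frac1{8\pi}\int_\R\Xi(\omega,\nu)\,y^{3/2+i\omega}d\omega,
$$
where
$\Xi(\omega,\nu)=\Gamma(-\frac34-i\frac{\omega-\nu}2)
\Gamma(-\frac34-i\frac{\omega+\nu}2)$. Therefore
\begin{equation}\label{expand}
\PP\varphi^N=\Psi^N+\E^N+\RR^N .
\end{equation}
Here $\Psi^N(s)$ and $\E^N(s)$ are the cuspidal and Eisenstein parts of
$\Re\int c^N(u)e^{-i\nu s}d\varpi(u)$, with
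$$
c^N(u)=2u(i)\Gamma(-i\nu)\sum_{N\le h<2N}
\rho_u(h)(\pi h)^{i\nu}\hat\varphi_h(\nu).
$$
The last term is $\RR^N(s)=e^{-3s/2}\int R^N(\omega)e^{-i\omega s}d\omega$,
with
$$
R^N(\omega)=\frac1{4\pi}\int u(i)\,\Xi(\omega,\nu)\sum_{N\le h<2N}
\rho_u(h)(\pi h)^{3/2+i\omega}\hat\varphi_h(\omega-\tfrac{3i}2)\,d\varpi(u).
$$

\begin{Lem}\label{BLOCKS}
Let $Q$ be large and $I=[\ln Q,\ln Q+1]$. Then
\begin{align}
\|\Psi^N\|_{L^2(I)}&\ll\sum_T\gamma(T)(TN)^\eps\,T^{-1}N^{-1/2},\label{b1}\\
\|\E^N\|_{L^2(I)}&\ll\sum_T\gamma(T)(TN)^\eps\,T^{-13/12}(T+N)^{-1/2},\label{b2}\\
\|\RR^N\|_{L^2(I)}&\ll Q^{-3/2}\sum_T\gamma(T)(TN)^\eps\,T^{-7/4}N.\label{b3}
\end{align}
With an extra factor $T^{1/2}$ in the sums, the three right sides bound
$\sum_j|c^N(u_j)|$, $\int|c^N(u_\nu)|d\nu$ and $Q^{-3/2}\int|R^N|$
respectively. If $N\ge Q$, the bound \eqref{b1} also holds for $\PP\varphi^N$.
\end{Lem}

\begin{proof}
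Let $C_k=\sum_{k\le\nu_j<k+1}|c^N(u_j)|$. Bound the inner sum in $c^N(u_j)$ by
the $H^1[k,k+1]$ norm of
$$
\omega\mapsto\sum_h\rho_{u_j}(h)(\pi h)^{i\omega}\hat\varphi_h(\omega).
$$
We have $|\Gamma(-i\nu)|\asymp\nu^{-1/2}e^{-\pi\nu/2}$ for $\nu\ge1$. So
Cauchy--Schwarz, \eqref{weyl} and \eqref{sieve} give
$$
\sum_{T\le k+1<2T}C_k^2\ll(TN)^\eps(T+N)\,b(T,N)^2 .
$$
Majorizing ${\mathbf 1}_I$ by a function with compactly supported Fourier
transform shows that $\|\Psi^N\|_{L^2(I)}^2\ll\sum_kC_k^2$. Lemma \ref{FOUR}
now gives \eqref{b1}.

By \eqref{eis}, the $L^2$ norm of $\nu\mapsto c^N(u_\nu)$ on $T\le1+\nu<2T$ is
$$
\ll(TN)^\eps T^{5/12-1/2}N^{1/2}b(T,N).
$$
Plancherel's theorem gives \eqref{b2}.

By Stirling's formula,
$$
|\Xi(\omega,\nu)|\ll e^{-\pi\nu/2}
(1+|\omega-\nu|)^{-5/4}(1+|\omega+\nu|)^{-5/4}.
$$
Apply Cauchy--Schwarz, \eqref{weyl} and \eqref{sieve} on each interval
$k\le\nu<k+1$, and sum over $k$. For $T\le1+|\omega|<2T$ this gives
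$$
|R^N(\omega)|\ll(TN)^\eps T^{-3/4}(T+N)^{1/2}N^{3/2}
\Bigl(\sum_{N\le h<2N}|\hat\varphi_h(\omega-\tfrac{3i}2)|^2\Bigr)^{1/2}.
$$
Plancherel's theorem gives \eqref{b3}.

The three $L^1$ bounds follow by Cauchy--Schwarz on each dyadic range. They
show that the spectral expansion converges absolutely. The convergence is
locally uniform when $i$ is replaced by a variable point $z$, provided the
Eisenstein part is estimated by \eqref{weyl} like the cuspidal part. This
justifies the pointwise identity \eqref{expand}.

Finally, only the $O(Q)$ vectors with $|p|^2\asymp Q$ contribute to
$\PP\varphi^N$ on $I$. By Cauchy--Schwarz, \eqref{spacing} and the classical
large sieve inequality,
$$
\|\PP\varphi^N\|_{L^2(I)}^2\ll\sum_p\|\varphi^N(x_p,\cdot)\|_{L^2}^2
\ll(Q+N)\sum_Tb(T,N)^2 .
$$
This gives the last assertion.
\end{proof}

Take $\varphi=\phi$. By Lemma \ref{BLOCKS}, $\Psi=\sum_N\Psi^N$ is an
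absolutely convergent trigonometric series with frequencies $\pm\nu_j$. Also
$\sum_N\E^N$ is the Fourier transform of an integrable function, so it tends
to zero at infinity. Both series in $N$ converge uniformly.

With $Q=e^s$, we have $\sum_{N\le Q}|\RR^N(s)|\ll Q^{-1/2+\eps}$. Since $\phi$
is Lipschitz, $\sum_{N>Q}\phi^N=O(Q^{-1}\ln Q)$ uniformly. This tail
contributes $O(Q^{-1/2}\ln Q)$ to $\PP\phi(s)$. Hence
$$
\PP\phi(s)=\Psi(s)+o(1)\qquad(s\to\infty).
$$
Letting $r\to0$ in \eqref{reduce} shows that $\Lambda_0=\Lambda(t)$. This
proves the expansion in (a), with $c_j(t)=\pi^{-1}\sum_Nc^N(u_j)$.

\subsection{Step 4: the second term does not vanish}

Suppose that $\Psi\equiv0$. Let $Q\to\infty$, and take
$$
\delta=Q^{-3/2},\qquad N_0=Q^{7/4},\qquad\varphi=\Delta_\delta\phi .
$$
For this $\varphi$ we have $\sum_N\Psi^N=\Delta_\delta\Psi=0$. So
\eqref{expand} gives
$$
\PP\varphi=\sum_{N\le N_0}(\E^N+\RR^N)+\sum_{N>N_0}(\PP\varphi^N-\Psi^N).
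$$
For $0<a<2$ we have $\sum_T\gamma(T)T^{-a}\ll\delta^a$. Lemma \ref{BLOCKS}
therefore yields
\begin{equation}\label{upper}
\begin{aligned}
\|\PP\varphi\|_{L^2(I)}
&\ll Q^\eps\bigl(\delta^{19/12}+Q^{-3/2}\delta^{7/4}N_0+\delta N_0^{-1/2}\bigr)\\
&\ll\delta^{3/2}Q^{-1/8+\eps}.
\end{aligned}
\end{equation}

We now estimate the same norm from below. By \eqref{Wreg}, for
$x\notin\frac12\Z$ the distribution $\d_\sigma^2\phi(x,\cdot)$ is the sum of a
point mass $\frac t2W^\circ(t,x)$ at $\sigma=-2\ln t$ and a function of $L^2$
norm $O(\mathrm d(x)^{-1/2})$. The operator $\Delta_\delta$ is the second
derivative convolved with $(\delta-|\cdot|)_+$. Hence
\begin{equation}\label{kinks}
\PP\varphi(s)=\frac t2\sum_n\frac{S(n)}{\sqrt n}
\bigl(\delta-|s-\ln(n/t^2)|\bigr)_++J(s),
\end{equation}
where $S(n)=\sum_{\pm p,\ |p|^2=n}W^\circ(t,x_p)$. By \eqref{away} and
\eqref{spacing},
$$
\|J\|_{L^2(I)}\ll\delta^2Q^{-1/2}\sum_{|p|^2\asymp Q}\mathrm d(x_p)^{-1/2}
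\ll\delta^2Q^{1/2}=\delta^{3/2}Q^{-1/4}.
$$

The terms of the sum in \eqref{kinks} that meet $I$ have disjoint supports,
since $\delta Q\to0$. Those with $\frac32t^2Q<n\le2t^2Q$ are supported in $I$.
If $n$ is a prime congruent to $1$ modulo $4$, then $S(n)=4W^\circ(t,x/n)$,
where $x^2+1\equiv0\pmod n$. By \eqref{nonconst} and the equidistribution
theorem (A5),
$$
\sum_{\frac32t^2Q<n\le2t^2Q}S(n)^2\gg\frac Q{\ln Q}.
$$
It follows that $\|\PP\varphi\|_{L^2(I)}\gg\delta^{3/2}(\ln Q)^{-1/2}$ for
large $Q$, which contradicts \eqref{upper}.

Thus $\Psi\not\equiv0$. Being real, uniformly almost periodic and of mean
zero, $\Psi$ has a positive upper limit and a negative lower limit at
infinity. This completes the proof of Theorem \ref{SHARP}. \qed

\section{Application to the flight between two collisions}

We prove Theorem \ref{COLL}. The function
$\widetilde\Phi(t)=\langle1,g_{r,t}\rangle$ is convex. Let $-\widetilde G$ be
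its right derivative.

Under the collision measure, the direction and the impact parameter are
independent and uniform. By \eqref{P}, $\widetilde G(t)$ is thus the
probability that the flight exceeds $t/r$ when each disk is replaced by its
diameter perpendicular to the motion. This replacement lengthens each flight
by an amount between $0$ and $r$. Hence
$\widetilde G(t+r^2)\le G_r(t)\le\widetilde G(t)$, and by \eqref{Lam} it
suffices to prove the theorem for $\widetilde G$.

Suppose that $t\ge r^{2/3}$, and put $h=\pm r^{2/3}(1+t)/4$, so that
$|h|\le t/2$. Consider
$$
f=F\bigl(\cdot\,;(t+h)/\sqrt t,\sqrt t\bigr)-F_t .
$$
The first term is $F_{t+h}(\cdot\,a_{s'})$ with $|s'|\le\ln2$. So $f$
satisfies \eqref{d1} and \eqref{d2}. By \eqref{P},
$\|f\|_{L^\infty}\ll r^{2/3}$.

We apply Lemma \ref{SOB} with $\beta=1+\eps$, and then Proposition
\ref{CIRCLE} with $e^s=t/r^2$. This gives
$$
\widetilde\Phi(t+h)-\widetilde\Phi(t)=\Lambda(t+h)-\Lambda(t)
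+O\Bigl(\frac{r^{4/3-\eps}}{1+t}\Bigr).
$$
By convexity, $-\widetilde G(t)$ lies between the two difference quotients
given by the two signs of $h$. Dividing by $h$ and using \eqref{Lam}, we get
$$
\widetilde G(t)=-\Lambda'(t)+O\bigl(r^{2/3-\eps}(1+t)^{-2}\bigr).
$$
For $t<r^{2/3}$, use $1\ge\widetilde G(t)\ge\widetilde G(r^{2/3})$ and
$-\Lambda'(t)=1+O(t)$. \qed

\section{Final remarks and perspectives}

Theorems \ref{RATE} and \ref{SHARP} determine the order of the error in
\eqref{BZ} for every $t>1$. For $t\le1$, the formula for $\mathcal N$ ties
that order to the zeros of $\zeta$, and we do not determine it.

A density of bounded variation, such as the normalized indicator of an arc,
lies in $H^\alpha$ for every $\alpha<\frac12$. For such densities Theorem
\ref{RATE} gives $O(r^{1-\eps})$, and we have not removed the $\eps$.

We do not claim that the exponent $\frac23$ in Theorem \ref{COLL} is optimal.
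Differentiating the sum of Lemma \ref{SUM} in $t$ produces a sharp cutoff, so
the question resembles the hyperbolic circle problem. Our arguments use the
planar structure throughout and leave the optimal rate in higher dimensions
open.

\section{Appendix: Background on the modular surface}

General references for (A1)--(A4) are \cite{Iw,He,Ku}.

\smallskip\noindent
(A1) \emph{Spectrum.}
A function on $\X$ has weight $n\in\Z$ if
$f(Lk_\theta)=e^{2in\theta}f(L)$. The Casimir operator is
$\Omega=-D^2-\frac12(UV+VU)$, and $\LL=\Omega+2n^2$ in weight $n$. On
mean-zero functions of weight $n$, the spectrum of $\Omega$ has three parts:
\begin{itemize}
\item Maass cusp forms, with $\Omega=\frac14+\nu^2$ and $\nu>1$;
\item Eisenstein series $E_{n,\nu}$, with $\Omega=\frac14+\nu^2$, $\nu\ge0$,
and spectral measure proportional to $d\nu$;
\item finitely many forms coming from holomorphic cusp forms of weight $2j$,
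where $6\le j\le|n|$, with $\Omega=\frac14-(j-\frac12)^2$.
\end{itemize}

\smallskip\noindent
(A2) \emph{Polar coordinates.}
Let $f$ have weight $n$. On the coefficient of $e^{2il\theta}$ in
$f(\Z^2k_\theta a_s)$, the operator $-\Omega$ acts as
$$
\d_s^2+\coth s\,\d_s-\frac{l^2-2ln\cosh s+n^2}{\sinh^2s}.
$$

\smallskip\noindent
(A3) \emph{The bottom of the continuous spectrum.}
The constant term of $E_{n,\nu}$ is
$y^{1/2+i\nu}-e^{-i\vartheta_n(\nu)}y^{1/2-i\nu}$, where
$$
\vartheta_n(\nu)=\vartheta_0(\nu)
+2\sum_{j=1}^{|n|}\arctan\frac\nu{j-1/2}.
$$
The function $\vartheta_0$ is odd and analytic, because the scattering
coefficient of the modular group equals $-1$ at the center. Put
$\Theta(\nu)=2\nu\ln Y+\vartheta_n(\nu)$, with $Y\ge1$. By the Maass--Selberg
relation, the Eisenstein series truncated at height $Y$ has squared norm
$$
\Theta'-\frac{\sin\Theta}\nu
=\Bigl(\Theta'-\frac\Theta\nu\Bigr)+\frac{\Theta-\sin\Theta}\nu .
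$$
For $|\nu|\le1$ we have $\Theta'\ll\ln(Y(2+|n|))$ and $\Theta'''\ll1$. Since
$\Theta$ is odd, it follows that
\begin{equation}\label{MSbound}
\int_{\mathcal F\cap\{y\le Y\}}|E_{n,\nu}|^2\ll\nu^2\ln^3\bigl(Y(2+|n|)\bigr)
\qquad(0\le\nu\le1).
\end{equation}

\smallskip\noindent
(A4) \emph{Weight zero.}
Let $u_j$ be an orthonormal basis of real even Hecke--Maass cusp forms. Let
$u_\nu$ be $E_{0,\nu}$ times a constant of modulus one that makes it real. The
spectral measure $d\varpi(u)$ is the counting measure on the $u_j$ plus
$d\nu/2\pi$ on the $u_\nu$, $\nu>0$. If $u$ has parameter $\nu$, the
nonconstant part of its Fourier expansion is
$$
2\sqrt y\sum_{h\ge1}\rho_u(h)K_{i\nu}(2\pi hy)\cos2\pi hx .
$$
The pre-trace formula gives, for $k\ge0$ and locally uniformly in $z$,
\begin{equation}\label{weyl}
\int_{k\le\nu<k+1}|u(z)|^2d\varpi(u)\ll1+k .
\end{equation}

We have $|u_\nu(i)|=2|\zeta(\frac12+i\nu)L(\frac12+i\nu,\chi_4)/\zeta(1+2i\nu)|$.
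We use Weyl's bound for $\zeta$, the convexity bound for $L$, and the
classical bound for $1/\zeta$ on the $1$-line. With the explicit Fourier
coefficients of $E_{0,\nu}$, they give
\begin{equation}\label{eis}
\begin{gathered}
|u_\nu(i)|\ll(1+\nu)^{5/12+\eps},\\
e^{-\pi\nu/2}|\rho_{u_\nu}(h)|\ll\min(\nu,1)\bigl((1+\nu)h\bigr)^\eps .
\end{gathered}
\end{equation}

Finally, for any complex numbers $z_h$,
\begin{multline}\label{sieve}
\int_{k\le\nu<k+1}e^{-\pi\nu}
\Bigl|\sum_{N\le h<2N}z_h\rho_u(h)\Bigr|^2d\varpi(u)\\
\ll\bigl((1+k)N\bigr)^\eps(k+N)\sum_h|z_h|^2 .
\end{multline}
The cuspidal part is Jutila's spectral large sieve \cite{Ju} for an interval
of length one. The Eisenstein part follows from \eqref{eis} and
Cauchy--Schwarz.

\smallskip\noindent
(A5) \emph{Quadratic roots.}
Duke, Friedlander and Iwaniec \cite{DFI} proved the following. As $n$ runs over
the primes up to $Y$ and $x$ over the roots of $x^2+1\equiv0\pmod n$, the
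fractions $x/n$ become equidistributed in $\T$ as $Y\to\infty$. Their number
is asymptotic to $Y/\ln Y$.

\end{document}
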